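\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\ttt}{\mathbf t}
\newcommand{\ff}{\mathbf f}
\newcommand{\HH}{\mathrm H}
\newcommand{\KK}{\mathrm K}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

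\begin{document}

\title{Strict Monotonicity and Gaps of the Chern Numbers of Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification:} 13H10, 13H15, 13D40.}

\begin{abstract}
We prove that the first Hilbert coefficient of a parameter ideal $Q$, relative to a module $M$ over a Noetherian local ring $(R,\m)$, is monotone in $Q$. When $M$ is unmixed it drops strictly on passing into $\m Q$, unless $M$ is generalized Cohen--Macaulay and $Q$ is standard. Consequently, if the set $\Lambda(M)$ of these coefficients has $n$ elements, then $\m^n$ is a standard ideal, and the exponent is optimal. The first Euler characteristic obeys the same laws. We also study the gaps of $\Lambda(M)$ when the residue field is infinite. In dimension at most three they are bounded by $|\max\Lambda(M)|$, and in equal characteristic zero the set is eventually periodic. Both assertions fail in every higher dimension.
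\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring with residue field $k$, and let $M$ be a finitely generated $R$-module of dimension $r\ge2$. For a parameter ideal $Q$ for $M$ and $n\gg0$ write
\[\lambda(M/Q^{n+1}M)=\sum_{i=0}^r(-1)^ie_i(Q,M)\binom{n+r-i}{r-i}.\]
We are concerned with the {\em Chern number} $e_1(Q,M)$ and the {\em first Euler characteristic} $\chi_1(Q;M)=\lambda(M/QM)-e_0(Q,M)$. Their sets of values, as $Q$ varies, are denoted by $\Lambda(M)$ and $\Xi(M)$.

Chern numbers of parameter ideals are never positive \cite{MSV}. Following a conjecture of Vasconcelos \cite{V} and the work on rings in \cite{rings,GO}, Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos proved the following for unmixed modules \cite[3.1, 5.4, 4.2, 4.5]{modules}.
\begin{enumerate}
\item[(A)] $0\in\Lambda(M)$ if and only if $M$ is Cohen--Macaulay.
\item[(B)] $|\Lambda(M)|=1$ if and only if $M$ is Buchsbaum.
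\item[(C)] $\Lambda(M)$ is finite if and only if $M$ is generalized Cohen--Macaulay. In this case $\m^\ell\HH^i_\m(M)=0$ for $i<r$, where $\ell=-\min\Lambda(M)$.
\end{enumerate}
They left open the description of the extrema and gaps of $\Lambda(M)$. Other work bounds individual Chern numbers by arithmetic and homological degrees \cite{CGT,GO2}, or examines their variation inside one integral closure class \cite{variation}.

The hypotheses of (B) and (C) involve all parameter ideals. Our main result needs only two of them. Standard ideals are recalled in Section 2.

\begin{Theorem}\label{main}
Let $Q'\subseteq Q$ be parameter ideals for $M$. Then
\[e_1(Q',M)\le e_1(Q,M)\quad\text{and}\quad\chi_1(Q';M)\ge\chi_1(Q;M).\]
If $Q'\subseteq\m Q$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ is generalized Cohen--Macaulay and $Q$ is standard;
\item[(ii)] $\chi_1(Q';M)=\chi_1(Q;M)$.
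\end{enumerate}
If in addition $M$ is unmixed, they are also equivalent to
\begin{enumerate}
\item[(iii)] $e_1(Q',M)=e_1(Q,M)$.
\end{enumerate}
\end{Theorem}

For $Q=(x_1,\dots,x_r)$ and $Q'=(x_1^2,\dots,x_r^2)$, the equivalence of (i) and (ii) is a theorem of Trung \cite[Theorem 2.1]{T}.

\begin{Corollary}\label{power}
Let $n\ge1$. Then $M$ is generalized Cohen--Macaulay and $\m^n$ is standard in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is unmixed and $|\Lambda(M)|\le n$;
\item[(b)] $M$ is unmixed and $e_1(Q,M)\ge-n$ for one parameter ideal $Q\subseteq\m^{n+1}$;
\item[(c)] $|\Xi(M)|\le n$.
\end{enumerate}
\end{Corollary}

The case $n=1$ of (a) is the substantial half of (B). For general $n$, part (a) sharpens (C): it replaces $\ell$ by the cardinality of $\Lambda(M)$, which can be far smaller, and annihilation of local cohomology by standardness. Part (b) continues (A), which corresponds to $n=0$. The exponents in (a) and (b) are optimal (Example~\ref{sharp}).

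Our second theorem concerns the shape of $\Lambda(M)$. A {\em gap} is the distance between two consecutive elements. A set of nonpositive integers is {\em eventually periodic} if, outside a finite set, membership depends only on the residue class modulo some fixed integer.

\begin{Theorem}\label{shape}
Assume that $k$ is infinite and $M$ is unmixed.
\begin{enumerate}
\item[(a)] $\max\Lambda(M)=e_1(Q,M)$ when $Q$ is generated by $r$ general elements of $\m$.
\item[(b)] If $\Lambda(M)$ is infinite, it contains an infinite arithmetic progression. Hence its gaps are always bounded.
\item[(c)] If $r\le3$, every gap is at most $|\max\Lambda(M)|$.
\item[(d)] If $r\le3$ and $R\supseteq\mathbb Q$, then $\Lambda(M)$ is eventually periodic.
\end{enumerate}
For every $r\ge4$, the conclusions of {\rm(c)} and {\rm(d)} each fail for some unmixed module over a complete local $\mathbb C$-algebra.
\end{Theorem}

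The paper is arranged as follows. Section 2 collects known facts and two lemmas on complexes. In Section 3 we identify $-e_1$ and $\chi_1$ with a single partial Euler characteristic, evaluated on sequences of length $r-1$ and $r$ respectively. Formulas of a related kind for $d$-sequences appear in \cite{GHV}. Ours makes sense for sequences that are not part of a system of parameters, and this lets us deform a sequence to zero in Section 4, where Theorem~\ref{main} is proved. The vanishing theorem (A) is an ingredient of that proof. Section 5 treats the gaps and Section 6 the examples. We do not know whether (d) holds in positive residue characteristic.

\section{Preliminaries}

\subsubsection*{Standard ideals}
Put $h^i(M)=\lambda(\HH^i_\m(M))$. The module $M$ is generalized Cohen--Macaulay if $h^i(M)<\infty$ for all $i<r$. Calling an ideal standard will always include this condition on $M$. By \cite[Theorem 2.1]{T}, a parameter ideal $Q$ for such a module is {\em standard} if and only if
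\begin{equation}\label{st2}
\chi_1(Q;M)=\sum_{i=0}^{r-1}\binom{r-1}{i}h^i(M).
\end{equation}
When $M$ has positive depth, \cite[Theorem 5.3]{modules} (see \cite{GO} for rings) says that this is equivalent to
\begin{equation}\label{st1}
-e_1(Q,M)=\sum_{i=1}^{r-1}\binom{r-2}{i-1}h^i(M).
\end{equation}
An ideal $I\subseteq\m$ with $\lambda(M/IM)<\infty$ is {\em standard} if all parameter ideals inside it are standard. The two notions agree for parameter ideals, and a standard ideal kills $\HH^i_\m(M)$ for $i<r$ \cite{T}. By \cite[Proposition 3.2]{T}, $I$ is standard as soon as it has a generating set any $r$ members of which generate a standard parameter ideal.

\subsubsection*{Change of rings}
Recall that $M$ is {\em unmixed} if all associated primes of $\widehat M$ have dimension $r$. The ring $\widehat R/\ann\widehat M$ is a quotient of a complete Gorenstein local ring of dimension $r$. Replacing $R$ by this ring and $M$ by $\widehat M$ changes neither $\Lambda(M)$ nor $\Xi(M)$. By lifting generators and coefficients we retain inclusions such as $Q'\subseteq Q$ and $Q'\subseteq\m Q$. The further extension to $R[t]_{\m R[t]}$ makes $k$ infinite, and preserves $e_1$, $\chi_1$ and standardness of each given parameter ideal.

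Over a Gorenstein local ring $R$, a nonzero module $M$ is unmixed of dimension $\dim R$ exactly when $\Ass M\subseteq\Ass R$. This inclusion persists under polynomial extension and localization.

When $k$ is infinite, a property holds for {\em general} $u\in R^n$ if it holds whenever the residue of $u$ lies in some fixed nonempty Zariski open subset of $k^n$. General elements of an ideal are linear combinations of fixed generators with general coefficients.

\subsubsection*{Partial Euler characteristics}
Complexes are indexed cohomologically, and the Koszul complex $\KK(y_1,\dots,y_m)$ occupies degrees $-m,\dots,0$. If $Y$ is a bounded complex with cohomology of finite length, put
\[\kappa(Y)=\sum_{i\ge1}(-1)^{i-1}\lambda(\HH^i(Y)).\]
For an exact triangle $Y'\to Y\to Y''\to$ of such complexes, the long exact sequence gives
\begin{equation}\label{sub}
\kappa(Y)\le\kappa(Y')+\kappa(Y''),
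\end{equation}
the difference being the length of the kernel of $\HH^1(Y')\to\HH^1(Y)$.

If $Y$ is a bounded complex of finitely generated modules, we write $\Supp Y$ for the support of its cohomology. Nakayama's lemma gives $\Supp(\KK(\yy)\otimes Y)=V(\yy)\cap\Supp Y$.

\begin{Lemma}\label{one}
Let $(A,\n)$ be a Noetherian local ring, $Y$ a bounded complex of finitely generated $A$-modules, and $t\in\n$ an element with $V(t)\cap\Supp Y\subseteq\{\n\}$. Then
\[\kappa(\KK(t)\otimes Y)=\lambda(0:_{\HH^1(Y)}t)+\sum_P\lambda(A/(P,t))\,\kappa(Y_P),\]
where $P$ runs over the nonmaximal primes in $\Supp Y$. These are finite in number and have dimension one.
\end{Lemma}

\begin{proof}
The modules $H^i=\HH^i(Y)$ have dimension at most one. The exact sequences
\[0\to H^i/tH^i\to\HH^i(\KK(t)\otimes Y)\to(0:_{H^{i+1}}t)\to0\]
show that the left side equals
\[\lambda(0:_{H^1}t)+\sum_{i\ge1}(-1)^{i-1}\bigl[\lambda(H^i/tH^i)-\lambda(0:_{H^i}t)\bigr].\]
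By the associativity formula, the bracket is $\sum_P\lambda(A/(P,t))\lambda(H^i_P)$.
\end{proof}

\begin{Lemma}\label{generic}
Assume that $k$ is infinite. Let $Y$ be a bounded complex of finitely generated modules over $R[\ttt]=R[t_1,\dots,t_n]$, and put $Y(u)=\KK(\ttt-u)\otimes Y$ for $u\in R^n$. Suppose that some $Y(u_0)$ has cohomology of finite length. Then so do $Y_{\m R[\ttt]}$ and, for general $u$, $Y(u)$. Moreover $\kappa(Y(u))=\kappa(Y_{\m R[\ttt]})$ for general $u$.
\end{Lemma}

\begin{proof}
At the maximal ideal $(\m,\ttt-u_0)$ the set $\Supp Y$ has dimension at most $n$. Hence it contains no prime strictly smaller than $\m R[\ttt]$. Choose prime filtrations of the modules $\HH^i(Y)$, and an element $g\notin\m R[\ttt]$ lying in every prime other than $\m R[\ttt]$ that occurs in them. Then $\HH^i(Y)_g$ is filtered by $\ell_i$ copies of $k[\ttt]_g$, where $\ell_i=\lambda(\HH^i(Y)_{\m R[\ttt]})$. If $g(u)$ is a unit, then $\ttt-u$ is a regular sequence on each copy, with quotient $k$. Thus $\lambda(\HH^i(Y(u)))=\ell_i$.
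\end{proof}

\section{Chern numbers as partial Euler characteristics}

In this section $R$ is a Gorenstein local ring of dimension $r\ge2$ with $k$ infinite, and $M\ne0$ is finitely generated. We treat two cases together.
\begin{enumerate}
\item[(I)] $\Ass M\subseteq\Ass R$, $m=r-1$, and $\ff(Q)=-e_1(Q,M)$.
\item[(II)] $M$ is arbitrary, $m=r$, and $\ff(Q)=\sum_{i\ge1}(-1)^{i-1}\lambda(\HH_i(Q;M))$.
\end{enumerate}
Here $Q\subseteq\m$ is generated by $r$ elements and $\lambda(M/QM)<\infty$. In case (II) we allow $\dim M<r$ for the sake of localization. If $\dim M=r$, then $\ff(Q)=\chi_1(Q;M)$ by Serre's formula.

Let $Z=\bigcup_{i\ge1}\Supp\Ext^i_R(M,R)$. This is the set of $\p\in\Supp M$ at which $M_\p$ is not maximal Cohen--Macaulay. We have $\dim Z\le m-1$ in both cases.

We represent the truncation $\tau^{\ge1}\RHom_R(M,R)$ by a bounded complex $G$ of finitely generated modules supported on $Z$. To obtain $G$, apply $\Gamma_Z$ to an injective resolution, truncate it above, and take a quasi-isomorphic subcomplex of finitely generated modules. Fix an ideal $\bb$ with $\bb G=0$ and $V(\bb)=Z\cup\{\m\}$.

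A sequence $\yy=y_1,\dots,y_m$ in $\m$ is {\em admissible} if $(\yy)+\bb$ is $\m$-primary. Equivalently, $\KK(\yy)\otimes G$ has cohomology of finite length. We then put
\[\kappa(\yy)=\kappa(\KK(\yy)\otimes G).\]
Two sequences of the same length that generate the same ideal of the local ring $R/\bb$ differ by an invertible matrix. Therefore
\begin{equation}\label{ideal}
\kappa(\yy)\ \text{depends only on the ideal}\ (\yy)+\bb.
\end{equation}

Let $I\subseteq\m$ satisfy $\lambda(M/IM)<\infty$. By prime avoidance $I$ contains admissible sequences. Apply Lemma~\ref{generic} to $\KK(\yy)\otimes G$, where $\yy$ consists of linear combinations of generators of $I$ with indeterminate coefficients. We find that $m$ general elements of $I$ form an admissible sequence, and that $\kappa$ takes a constant value on such sequences. Denote this value by $\kappa(I)$.

\begin{Proposition}\label{formula}
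With this notation the following hold.
\begin{enumerate}
\item[(a)] $\kappa(Q)=\ff(Q)$.
\item[(b)] The values of $\kappa$ on admissible sequences are exactly the values of $\ff$.
\item[(c)] $\kappa(\yy)\ge0$ for every admissible $\yy$, with strict inequality if $Z\ne\emptyset$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The complex $\KK(\yy)\otimes\Hom_R(M,R)$ vanishes in positive degrees. So for $i\ge1$ we have $\HH^i(\KK(\yy)\otimes G)=\HH^i(\KK(\yy)\otimes\RHom_R(M,R))$. By local duality and self-duality of the Koszul complex, the Matlis dual of this module is the hypercohomology
\[\HH_\m^{r-m-i}(\KK(\yy)\otimes M).\]
In case (II), general elements $\yy$ generate $Q$, and this module is $\HH_i(\yy;M)$. This gives the assertion.

In case (I), choosing the elements one after another, we find a sequence $\yy$ with $\kappa(\yy)=\kappa(Q)$ which is superficial for $M$ with respect to $Q$ and is part of a minimal generating set of $Q$. Let $\yy'=y_1,\dots,y_{r-2}$ and $M'=M/(\yy')M$. The modules $\HH_j(\yy';M)$ and $\HH_j(\yy;M)$ have finite length for $j\ge1$. Thus the hypercohomology above is $\HH^0_\m(M/(\yy)M)$ for $i=1$ and $\HH_{i-1}(\yy;M)$ for $i\ge2$. Using the long exact sequence relating the Koszul homology of $\yy'$ and $\yy$, we get
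\begin{align*}
\kappa(\yy)&=h^0(M/(\yy)M)-\sum_{j\ge1}(-1)^{j-1}\lambda(\HH_j(\yy;M))\\
&=h^0(M'/y_{r-1}M')-\lambda(0:_{M'}y_{r-1}).
\end{align*}
By the rules for superficial elements \cite[Proposition 2.2(a),(d)]{modules}, the last expression is $-e_1(Q,M')=-e_1(Q,M)$.

(b) One inclusion follows from (a). For the other, let $\yy$ be admissible and $J=(\yy)+\bb$. Set $y_r=0$ in case (I). By prime avoidance there is a system of parameters $x_1,\dots,x_r$ of $R$ with $x_i\in y_i+\m J$. The ideal $Q=(\xx)$ satisfies $Q+\bb=J$. Since $J/\bb$ has $m$ generators, it is generated by $m$ general elements of $Q$. Now \eqref{ideal} and (a) give $\kappa(\yy)=\ff(Q)$.

(c) By (b), it suffices to know that $\ff(Q)\ge0$, with equality only when $M$ is maximal Cohen--Macaulay. In case (I) this is \cite[Corollary 2.3 and Theorem 3.1]{modules}. In case (II) it is Serre's theorem on partial Euler characteristics \cite[Chapter IV, Appendix II]{Serre}.
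\end{proof}

\section{Strict monotonicity of $e_1(Q,M)$ and $\chi_1(Q;M)$}

We keep the setting of Section 3 and assume that $\dim M=r$. Fix an ideal $I\subseteq\m$ with $\lambda(M/IM)<\infty$. An admissible sequence in $I$ is {\em minimal in $I$} if $\kappa$ attains there its least value among admissible sequences in $I$. The next result is the key step.

\begin{Proposition}\label{translate}
Let $\yy$ be minimal in $I$, and let $\zz$ be any sequence of $m$ elements of $I$. Then $\yy+u\zz$ is minimal in $I$ for general $u\in R$, and also for every $u\in\m$.
\end{Proposition}

\begin{proof}
We may assume $Z\ne\emptyset$. Let $A=R[t]_{(\m,t)}$ and $Y=\KK(\yy+t\zz)\otimes_RG$, a complex of $A$-modules. For $u\in\m$ we have
\[\KK(t-u)\otimes_AY\simeq\KK(\yy+u\zz)\otimes_RG.\]
In particular Lemma~\ref{one} applies to $Y$ and $t$.

Let $P$ be a nonmaximal prime in $\Supp Y$. Then $A_P$ is Gorenstein of dimension $r$ with infinite residue field. The module $M\otimes_RA_P$ falls under the same case, (I) or (II), as $M$. By flatness, $G\otimes_RA_P$ represents $\tau^{\ge1}\RHom_{A_P}(M\otimes_RA_P,A_P)$. The complex $Y_P$ has nonzero cohomology of finite length. So $\yy+t\zz$ is admissible for $M\otimes_RA_P$, and this module is not maximal Cohen--Macaulay. Proposition~\ref{formula}(c) gives $\kappa(Y_P)>0$.

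One of these primes is $\m A$, and Lemma~\ref{one} reads
\[\kappa(\yy)=\kappa(Y_{\m A})+\lambda(0:_{\HH^1(Y)}t)+\sum_{P\ne\m A}\lambda(A/(P,t))\,\kappa(Y_P).\]
On the other hand, Lemma~\ref{generic} and the minimality of $\yy$ give
\[\kappa(Y_{\m A})=\kappa(\yy+u\zz)\ge\kappa(\yy)\quad\text{for general }u.\]
Hence equality holds, which is the first assertion. It also follows that $\Supp Y=V(\m A)$ and that $t$ is a nonzerodivisor on $\HH^1(Y)$. Thus $\Ass\HH^1(Y)\subseteq\{\m A\}$.

Now let $u\in\m$. The element $t-u$ generates the maximal ideal of $A/\m A$ and is a nonzerodivisor on $\HH^1(Y)$. So $\yy+u\zz$ is admissible, and Lemma~\ref{one} applied to $t-u$ gives $\kappa(\yy+u\zz)=\kappa(Y_{\m A})=\kappa(\yy)$.
\end{proof}

\begin{Theorem}\label{ideals}
The number $\kappa(I)$ is the least value of $\kappa$ on admissible sequences in $I$. It is also the least value of $\ff$ on parameter ideals $Q\subseteq I$, and is attained when $Q$ is generated by $r$ general elements of $I$. Moreover, the following conditions are equivalent:
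\begin{enumerate}
\item[(i)] $\kappa(\m I)=\kappa(I)$;
\item[(ii)] $M$ is generalized Cohen--Macaulay and $I$ is standard.
\end{enumerate}
\end{Theorem}

\begin{proof}
Join a minimal sequence to a general one by a line in the space of coefficients. A general point of this line has value $\kappa(I)$, and is minimal by Proposition~\ref{translate}. This proves the first statement.

For $Q\subseteq I$ we obtain $\ff(Q)=\kappa(Q)\ge\kappa(I)$. By the first statement applied to $Q$, equality holds if $Q$ contains a sequence minimal in $I$. This is so when the generators of $Q$ are general.

(i) $\Rightarrow$ (ii) There is a sequence $\yy$ in $\m I$ that is minimal in $I$. Write $\yy=\sum_ju_j\zz_j$ with $u_j\in\m$ and with $\zz_j$ sequences in $I$. Subtracting the terms one at a time, we see from Proposition~\ref{translate} that the zero sequence $\mathbf0$ is minimal in $I$. In particular it is admissible. So $Z\subseteq\{\m\}$, and $M$ is generalized Cohen--Macaulay.

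Every parameter ideal $Q\subseteq I$ contains $\mathbf0$, so $\ff(Q)=\kappa(\mathbf0)$. The complex $\KK(\mathbf0)\otimes G$ is $\bigoplus_jG[j]^{\binom mj}$, and $\lambda(\HH^p(G))=h^{r-p}(M)$ for $p\ge1$. Therefore
\[\kappa(\mathbf0)=\sum_{p=1}^rh^{r-p}(M)\sum_{j=0}^{p-1}(-1)^{p-1-j}\binom mj=\sum_{p=1}^r\binom{m-1}{p-1}h^{r-p}(M).\]
This is the right side of \eqref{st1} in case (I), and of \eqref{st2} in case (II). Hence $Q$ is standard.

(ii) $\Rightarrow$ (i) By \eqref{st1} or \eqref{st2}, $\ff$ is constant on the parameter ideals inside $I$.
\end{proof}

We can now return to arbitrary local rings.

\begin{proof}[Proof of Theorem~\ref{main}]
By Section 2 we may assume that $R$ is Gorenstein of dimension $r$ and that $k$ is infinite. In cases (I) and (II), Theorem~\ref{ideals} gives $\ff(Q')\ge\kappa(Q)=\ff(Q)$. If $Q'\subseteq\m Q$, then
\[\ff(Q')\ge\kappa(\m Q)\ge\kappa(Q)=\ff(Q),\]
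so $\ff(Q')=\ff(Q)$ forces $Q$ to be standard. Conversely, if $Q$ is standard then so is $Q'$, and the two values agree.

It remains to prove the inequality for $e_1$ when $M$ is not unmixed. Let $U$ be the largest submodule of $M$ of dimension less than $r$, so that $M/U$ is unmixed. By \cite[Lemma 3.3]{modules} and the Artin--Rees lemma,
\[e_1(Q,M)=\begin{cases}e_1(Q,M/U)&\text{if }\dim U\le r-2,\\ e_1(Q,M/U)-e_0(Q,U)&\text{if }\dim U=r-1.\end{cases}\]
Since $e_0(Q',U)\ge e_0(Q,U)$, the inequality follows from the unmixed case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power}]
(a), (c) Consider a system of parameters of $M$ of the form $x_i=a_{i1}\cdots a_{in}$ with all $a_{ij}\in\m$. For $j\le n$ let $Q_j$ be generated by the products $a_{i1}\cdots a_{ij}$, and let $Q_{n+1}=(x_1^2,\dots,x_r^2)$. These are parameter ideals and $Q_{j+1}\subseteq\m Q_j$. The $n+1$ numbers $e_1(Q_j,M)$, respectively $\chi_1(Q_j;M)$, form a monotone sequence with at most $n$ values. So two consecutive ones agree. By Theorem~\ref{main}, some $Q_j$ with $j\le n$ is standard, and hence so is $Q_n=(\xx)$.

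Now list the monomials of degree $n$ in a generating set of $\m$. Modify each occurrence of each factor by an element of $\m^2$, using prime avoidance, so that any $r$ of the modified factors form a system of parameters of $M$. The resulting products generate $\m^n$, and any $r$ of them form a system of parameters of the kind just considered. Trung's criterion shows that $\m^n$ is standard.

(b) We may work in case (I) and assume that $M$ is not Cohen--Macaulay. If $\m^n$ is not standard, then neither is $\m^j$ for $1\le j\le n$. Theorem~\ref{ideals} then yields
\[0<\kappa(\m)<\kappa(\m^2)<\dots<\kappa(\m^{n+1})\le-e_1(Q,M).\]
So $-e_1(Q,M)\ge n+1$, contrary to the hypothesis.
\end{proof}

\section{The gaps of $\Lambda(M)$}

In this section $k$ is infinite and $M$ is unmixed. By Section 2 we may assume that $R$ is complete and that we are in case (I). Proposition~\ref{formula} identifies $-\Lambda(M)$ with the set of values of $\kappa$. Theorem~\ref{shape}(a) is the case $I=\m$ of Theorem~\ref{ideals}. The next three results prove parts (b), (c) and (d).

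\begin{Proposition}
If $\Lambda(M)$ is infinite, it contains an infinite arithmetic progression.
\end{Proposition}

\begin{proof}
By (C) we have $\dim Z\ge1$, and so $r\ge3$. Fix a one-dimensional prime $\p\in Z$. Since $\dim Z\le r-2$, prime avoidance provides a sequence $\yy'$ of $r-2$ elements of $\p$ such that $Z\cap V(\yy')$ has dimension one. Choose $y$ so that $\yy',y$ is admissible. Lemma~\ref{one}, applied to $Y=\KK(\yy')\otimes G$, gives
\[\kappa(\yy',y^n)=\lambda(0:_{\HH^1(Y)}y^n)+n\sum_P\lambda(R/(P,y))\,\kappa(Y_P).\]
The first term is constant for $n\gg0$, and the sum is nonempty. Each $\kappa(Y_P)$ is positive by Proposition~\ref{formula}(c), applied over the $(r-1)$-dimensional ring $R_P$.
\end{proof}

For the bound on gaps we need a consequence of Theorem~\ref{ideals}. If $\yy$ is admissible, then $m$ general elements of $(\yy)+\bb$ generate this ideal modulo $\bb$. So $\yy$ is minimal in it, by \eqref{ideal}. That is,
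\begin{equation}\label{mono}
\kappa(\yy)\le\kappa(\yy')\quad\text{for every admissible }\yy'\text{ in }(\yy)+\bb.
\end{equation}
The degeneration used below is an explicit form of a familiar one, in which the ideal of a smooth point of a curve tends to the ideal of a singular point.

\begin{Theorem}\label{gaps}
If $r\le3$, every gap of $\Lambda(M)$ is at most $|\max\Lambda(M)|$.
\end{Theorem}

\begin{proof}
Let $c=\kappa(\m)=|\max\Lambda(M)|$, and let $\xx$ be minimal in $\m$. Suppose that $a$ is a value of $\kappa$ and that no value lies in $(a,a+c]$. Call an admissible sequence $\yy$ {\em small} if $\kappa(\yy)\le a$. We must show that every admissible sequence is small. By \eqref{mono} it suffices to find a small sequence in every power of $\m$. Note that $\xx$ is small, and that $\yy'$ is small whenever $\kappa(\yy')\le\kappa(\yy)+c$ for some small $\yy$.

If $r=2$, then $\xx$ is a single element $x$. The triangle $\KK(x^n)\to\KK(x^{n+1})\to\KK(x)\to$ and \eqref{sub} give $\kappa(x^{n+1})\le\kappa(x^n)+c$. Hence all powers of $x$ are small.

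Let $r=3$. Put $S=R[[X_1,X_2]]$, and write $g(\xx)$ for the image of $g\in S$ under $X_i\mapsto x_i$. If an $S$-module $L$ is finite free over $R$ and killed by a power of $(X_1,X_2)$, set
\[\kappa[L]=\kappa\bigl(\KK(X_1-x_1,X_2-x_2;L)\otimes_RG\bigr).\]
By \eqref{sub}, this function is subadditive on short exact sequences. If $L=S/(f,g)$ for a regular sequence $f,g$, then $\KK(X_1-x_1,X_2-x_2;L)$ and $\KK(f(\xx),g(\xx))$ are quasi-isomorphic bounded complexes of free $R$-modules. Hence $\kappa[L]=\kappa(f(\xx),g(\xx))$. In particular $\kappa[S/(X_1,X_2)]=c$.

For $p\ge1$ let $f_p=X_2^p-X_1^{p+1}$ and
\[C_p=S/(f_p)=R[[s^p,s^{p+1}]]\subseteq R[[s]],\qquad X_1=s^p,\quad X_2=s^{p+1}.\]
The semigroup $\Gamma=\langle p,p+1\rangle$ contains every integer $\ge p(p-1)$. Say that $g\in C_p$ has {\em order} $n$ if $n\ge\max\{1,p(p-1)\}$ and $gR[[s]]=s^nR[[s]]$. Then $C_p/gC_p$ is an extension of $C_p/s^nR[[s]]$ by $R[[s]]/C_p$, so it is a module $L$ as above.

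\smallskip
\noindent{\em Claim.} If $g$ has order $n$, there is $g'$ of order $n+1$ with $\kappa[C_p/g'C_p]\le\kappa[C_p/gC_p]+c$.
\smallskip

Let $W=R[t][[s]]$ and $C=R[t][[s^p,s^{p+1}]]$, and consider the $C$-module
\[J=\{w\in sW\mid(s-t)w/s\in C\}.\]
A series $w=\sum w_js^j$ lies in $J$ exactly when $w_0=0$ and $w_j=tw_{j+1}$ for all $j\in\mathbb N\setminus\Gamma$. These finitely many equations are triangular. So $W/J$ is finite free over $R[t]$, and the image of $J$ under a specialization $t\mapsto u\in R$ is defined by the specialized equations. This image is $(X_1,X_2)C_p$ for $u=0$, and $\frac{s}{s-u}C_p$ when $u$ is a unit.

The module $\mathcal L=C/gJ$ is an extension of $C/s^nW$ by $W/J$. It is therefore finite free over $R[t]$ and killed by a power of $(X_1,X_2)$. For a unit $u$ we have
\[\mathcal L/t\mathcal L=C_p/g(X_1,X_2)C_p,\qquad\mathcal L/(t-u)\mathcal L=C_p/g'C_p,\quad g'=\frac{gs}{s-u}.\]
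The complex $Y=\KK(X_1-x_1,X_2-x_2;\mathcal L)\otimes_RG$ is supported in $V(\m R[t])$. Lemmas~\ref{generic} and \ref{one} thus give, for a general unit $u$,
\[\kappa[C_p/g'C_p]=\kappa(Y_{\m R[t]})\le\kappa[\mathcal L/t\mathcal L].\]
Finally, $\mathcal L/t\mathcal L$ is an extension of $C_p/gC_p$ by $S/(X_1,X_2)$. This proves the claim.

We now show by induction that for each $p$ there is an element $g\in C_p$ of some order with $\kappa[C_p/gC_p]\le a$. For $p=1$ take $g=X_1$. Given such an element for $p$, the claim provides others of arbitrarily large order. In $C_p$ we have $f_{p+1}=s^{p(p+2)}(s-1)$, so we may assume $g\in f_{p+1}C_p$. By \eqref{mono}, the sequence $f_p(\xx),f_{p+1}(\xx)$ is small. In $C_{p+1}$ the element $f_p=s^{p(p+2)}(1-s)$ has order $p(p+2)\ge(p+1)p$, so it serves as the next $g$.

The small sequence $f_p(\xx),f_{p+1}(\xx)$ lies in $\m^p$, and the proof is complete.
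\end{proof}

\begin{Theorem}\label{periodic}
Assume that $R\supseteq\mathbb Q$ and $\dim Z\le1$; the latter always holds for $r\le3$. Then $\Lambda(M)$ is eventually periodic.
\end{Theorem}

\begin{proof}
We use the following consequence of Pas's elimination of field quantifiers \cite[Theorem 4.1]{Pas}; see also \cite[Section 5]{vdD}. If $\operatorname{char}k=0$, every subset of the value group $\mathbb Z$ that is first-order definable with parameters in the valued field $k((t))$ is definable in $(\mathbb Z,+,<)$. By Presburger's theorem, such a subset is a finite union of points and one-sided arithmetic progressions. So it suffices to show that the set of values of $\kappa$ is definable.

We may assume $\dim Z=1$. Then $R/\bb$ is finite over a subring $\mathcal O=k[[t]]$, with valuation $v$. Fix generators of $\m/\bb$ as an $\mathcal O$-module. They parametrize the sequences $\yy$ modulo $\bb$ by vectors $u\in\mathcal O^n$. The terms of $\KK(\yy)\otimes G$ are fixed finitely presented $\mathcal O$-modules, and the differentials are given by matrices whose entries are polynomials in $u$. Hence each cohomology module has the form $L_1/L_2$, where $L_2\subseteq L_1\subseteq\mathcal O^q$ are definable uniformly in $u$ and $q$ is fixed.

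Such a module has finite length $\ell$ if and only if there are $w_1,\dots,w_q\in L_1$ and nonzero $c_1,\dots,c_q\in\mathcal O$ such that the $w_j$ induce an isomorphism $\bigoplus_j\mathcal O/(c_j)\to L_1/L_2$ and $\ell=v(c_1\cdots c_q)$. This is a first-order condition. Thus admissibility and the value $\kappa(\yy)$ are definable in terms of $u$, and so is the set of values.
\end{proof}

\section{Examples}

Most of our examples are Auslander transposes.

\begin{Lemma}\label{realize}
Let $(S,\n)$ be a Gorenstein local ring with infinite residue field and $\dim S\ge r\ge2$. Let $N\ne0$ be a finitely generated $S$-module with $\dim N\le r-2$. There is an unmixed module $M$ of dimension $r$ over a Gorenstein quotient $R$ of $S$ such that $\Ext^1_R(M,R)=N$ and
\[-\Lambda(M)=\{\lambda(N/IN)\mid I\subseteq\n\text{ is generated by }r-1\text{ elements},\ \lambda(N/IN)<\infty\}.\]
\end{Lemma}

\begin{proof}
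Obtain $R$ by factoring out a regular sequence of length $\dim S-r$ in $\ann N$. Take a finite free presentation $F_1\to F_0\to N\to0$ over $R$. As $\Hom_R(N,R)=0$, the dual map $F_0^*\to F_1^*$ is injective. Its cokernel $M$ has projective dimension one, and $\Ext^1_R(M,R)=N$. It is free at primes of height at most one, and has positive depth at all other primes. Hence $\Ass M\subseteq\Ass R$. We can take $G=N[-1]$, so $\kappa(\yy)=\lambda(N/(\yy)N)$, and Proposition~\ref{formula}(b) applies.
\end{proof}

\begin{Example}\label{sharp}
Let $S=R=k[[t,z_2,\dots,z_r]]$ with $k$ infinite, and regard $k[[t]]$ as a quotient of $R$.

(a) For $N=(k[[t]]/(t^n))^{\oplus a}$ we get $\Lambda(M)=\{-a,-2a,\dots,-na\}$. The ideal $\m^{n-1}$ does not kill $\HH^{r-1}_\m(M)$. So the exponent $n$ in Corollary~\ref{power}(a) cannot be lowered, nor can it in (b), as one sees by taking $a=1$. The exponent in (C) is $na$ here. The bound in Theorem~\ref{gaps} is attained when $n\ge2$.

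(b) For $r\ge3$ and $N=k[[t]]$, the module $M$ is not generalized Cohen--Macaulay. Yet $Q=(t^n,z_2^j,\dots,z_r^j)$ has $e_1(Q,M)=-n$ for all $j\ge1$. Thus $\m^{n+1}$ cannot be replaced by $\m^n$ in Corollary~\ref{power}(b). Likewise, for (iii) $\Rightarrow$ (i) in Theorem~\ref{main}, it is not enough that all but one of the generators of $Q'$ lie in $\m Q$.
\end{Example}

\begin{Example}
Every finite pattern of gaps occurs in every dimension $r\ge2$. Given integers $0=a_0<\dots<a_s$, let $S=k[[z_1,\dots,z_\nu]]$ with $k$ infinite and $\nu>\max\{r,s\}$. Put $J_j=(z_{j+1},\dots,z_\nu)+\n^2$, and let $N_j$ be the Matlis dual of $S/J_j$. For $j\ge1$, the length of $N_j/IN_j$ is $j+1$ if $I\subseteq J_j$, and $j$ otherwise. So for
\[N=k\oplus\bigoplus_{j=1}^sN_j^{\oplus(a_j-a_{j-1})}\]
the set $-\Lambda(M)$ is a translate of $\{a_0,\dots,a_s\}$. All the values are attained on the ideals $(z_{j+1})$, $0\le j\le s$.

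For $r\ge3$, add to $N$ a summand $k[[z_\nu]]^{\oplus b}$. The ideals $(z_{j+1}+z_\nu^n)$ show that $-\Lambda(M)$ becomes a translate of $\{a_j+bn\mid0\le j\le s,\ n\ge1\}$. Further copies of $k$ shift the set. Thus every nonempty union of residue classes occurs as the periodic part in Theorem~\ref{periodic}.
\end{Example}

The next two examples prove the last assertion of Theorem~\ref{shape}. In both, $r\ge4$ and $m=r-1$.

\begin{Example}[A large gap]
Let $R=\mathbb C[[x_1,\dots,x_r]]$. Let $H$ be the module over $R/(x_r)$ with generators $\varepsilon_1,\dots,\varepsilon_m$ and relations $x_i\varepsilon_j+x_j\varepsilon_i$ for $1\le i\le j\le m$. The expression $x_ix_j\varepsilon_l$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes. Thus $H=\mathbb C^m\oplus\bigwedge^2\mathbb C^m$, and every element of $\m$ acts on $H$ with rank $0$ or $m-1$.

Let $M$ be the $(r-2)$-nd syzygy over $R$ of the Matlis dual of $H$. It is unmixed and $G=H[-2]$. So
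\[\kappa(\yy)=\lambda(\HH_1(\yy;H))-\lambda(\HH_0(\yy;H))=(m-1)\lambda(H)-\operatorname{rank}\partial_2,\]
where $\partial_2$ is the second differential of $\KK(\yy)\otimes H$. If $(\yy)H=0$, then $\partial_2=0$. If some $y_iH\ne0$, then $\partial_2$ has a block that is, up to signs, multiplication by $y_i$ on $H^{m-1}$. Its rank is then at least $(m-1)^2$. So the gap next to $\min\Lambda(M)$ is at least $(m-1)^2$. On the other hand, counting the relations and generators of $H$ gives
\[|\max\Lambda(M)|\le\kappa(x_1,\dots,x_m)=\binom{m+1}2-m=\binom m2<(m-1)^2.\]
\end{Example}

\begin{Example}[A set that is not eventually periodic]\label{cubic}
Let $F(X,Y,W)=X^3+Y^3+W^3$, let $E\subset\mathbb P^2_{\mathbb C}$ be the elliptic curve $F=0$, and let $A=\mathbb C[[X,Y,W]]/(F)$, with maximal ideal $\m_A$. Put $S=A[[u_1,\dots,u_m]]$, with maximal ideal $\n$, and write $F(u)=F(u_1,u_2,u_3)$. Set
\begin{gather*}
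\mathfrak a_1=(u_1^4,u_2^4,F(u)),\qquad\mathfrak a_2=(u_1^4,u_2^4)+\n F(u),\qquad L=S/(\m_AS+\n^2),\\
N=(S/\mathfrak a_1)^{\oplus r}\oplus S/\mathfrak a_2\oplus L.
\end{gather*}
Then $\dim N=r-2$. Let $M$ be given by Lemma~\ref{realize}. We show that {\em the elements of $-\Lambda(M)$ congruent to $1$ modulo $r+1$ form an infinite subset of $\{48(r+1)n^2+1\mid n\ge1\}$.} An eventually periodic set cannot meet a residue class in an infinite set of density zero, so $\Lambda(M)$ is not eventually periodic.

Let $I\subseteq\n$ have $m$ generators, with $\lambda(N/IN)<\infty$. Then
\[\lambda(N/IN)=(r+1)\lambda(S/(\mathfrak a_1+I))+\delta+\ell,\]
where $\delta=\lambda((\mathfrak a_1+I)/(\mathfrak a_2+I))\in\{0,1\}$ and $\ell=\lambda(L/IL)\in\{1,\dots,r\}$. This number is congruent to $1$ modulo $r+1$ exactly when $\ell=1$ and $\delta=0$. By the implicit function theorem, $\ell=1$ means that $I=(u_1-\phi_1,\dots,u_m-\phi_m)$ with $\phi_i\in\m_A$. By Nakayama's lemma in $S/I=A$, the condition $\delta=0$ then means that
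\begin{equation}\label{approx}
F(\phi_1,\phi_2,\phi_3)\in(\phi_1^4,\phi_2^4).
\end{equation}
In this situation $S/(\mathfrak a_1+I)=A/(\phi_1^4,\phi_2^4)$. So $\q=(\phi_1,\phi_2)$ is a parameter ideal of the Cohen--Macaulay ring $A$, and
\[\lambda(N/IN)=16(r+1)e_0(\q,A)+1.\]

Let $v$ be a Rees valuation of $\q$; see \cite[Chapter 10]{SH}. Since $A$ is a complete normal domain of dimension two, $v(\phi_1)=v(\phi_2)$ and the residue $\xi$ of $\phi_2/\phi_1$ is transcendental over $\mathbb C$. Dividing \eqref{approx} by $\phi_1^3$, we see that $v(\phi_3/\phi_1)\ge0$ and that the residue $\eta$ of $\phi_3/\phi_1$ satisfies $1+\xi^3+\eta^3=0$. Thus the residue field of $v$ contains the function field of $E$. By L\"uroth's theorem it is not rational.

The blow-up of $\m_A$ is regular, with exceptional curve $E$. A divisorial valuation centered at a closed point of it is the order valuation of an iterated quadratic transform \cite[Proposition 3]{Abh}, and so has rational residue field. Therefore $v$ is centered at the generic point of $E$; that is, $v$ is the $\m_A$-adic order. As this is the only Rees valuation of $\q$, the integral closure of $\q$ is $\m_A^n$ for some $n$. Hence $e_0(\q,A)=3n^2$, and $\lambda(N/IN)$ has the stated form.

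To see that infinitely many values occur, take a flex of $E$ as origin. For $j\ge1$, multiplication by $j$ pulls $\mathcal O_E(1)$ back to $\mathcal O_E(j^2)$. By projective normality it is given by forms $\phi_1,\phi_2,\phi_3$ of degree $j^2$ that have no common zero on $E$ and satisfy $F(\phi_1,\phi_2,\phi_3)=0$ in $A$. Then $\phi_1,\phi_2$ is a system of parameters of $A$. Taking $\phi_i=0$ for $i>3$, we obtain the value with $n=j^2$.
\end{Example}

The proof of Theorem~\ref{periodic} relies on quantifier elimination in residue characteristic zero. This leaves one case of the periodicity problem undecided.

\begin{Question}
Let $M$ be an unmixed module of dimension three over a local ring whose residue field is infinite and of positive characteristic. Is $\Lambda(M)$ eventually periodic?
\end{Question}

\end{document}
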